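# Exact critical velocity of two-dimensional bright solitons in a spin-orbit-coupled spin-1 condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a ground-state soliton can move in an untrapped two-dimensional spin-1 condensate with Rashba coupling $\gamma$. For ferromagnetic or spin-independent interactions with total attraction $g$ below the Townes value $g_*$, we prove that the moving frame has a ground state if and only if $v<v_c=\gamma g^2/(g_*^2-g^2)$. The set of these solitons is orbitally stable. As $v\to v_c$ they spread without bound and approach a fully polarized Townes profile of aspect ratio $g/g_*$. The main step is a sharp Gagliardo–Nirenberg inequality for the moving Rashba Hamiltonian, valid at every velocity.

## I. Introduction

In two dimensions, a cubic attraction produces only the unstable Townes soliton as a ground state. Sakaguchi, Li and Malomed found that spin-orbit (SO) coupling stabilizes solitons in a two-component Bose-Einstein condensate (BEC) [1]. Gautam and Adhikari obtained stationary and moving vortex-bright solitons for spin 1 [2], and further spin-1 and spin-2 families followed [3,4].

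These models lack Galilean invariance, and moving solitons were found only in a bounded range of velocities [1,2,4,5]. To our knowledge, the end of this range has been located only numerically. On the rigorous side, Inui recently proved existence and stability of ground states at rest in the two-component model [6].

Here we find the critical velocity of the spin-1 model in closed form. Existence below it follows from an effective-mass Townes trial state. A related Townes reduction was used in Ref. [7] for a strong Zeeman splitting. The difficult part is to show that no state, however narrow or however its spin is textured, binds at a higher velocity. For this we use rearrangement in momentum space, developed for scalar equations in Refs. [8,9]. The new ingredient is a diagonal lower bound on the Hamiltonian in a fixed spin basis, which lets each component be rearranged separately.

Section II gives the model and the theorems. Section III reduces the sharp inequality to a problem on the circle. Section IV solves that problem and derives the properties of the solitons. Section V summarizes the results and their limits.

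## II. Moving soliton in a spin-orbit-coupled BEC

### A. Mean-field equations

In the dimensionless units of Ref. [2], the Gross-Pitaevskii equations are generated by

$$
E=\langle\psi,H_0\psi\rangle+\tfrac12 I[\psi],\qquad H_0=\tfrac12\mathbf p^2+\gamma(p_x\Sigma_x+p_y\Sigma_y),\qquad I=\int(c_0\rho^2+c_1|\mathbf F|^2)\,d\mathbf r .
$$

Here $\psi\in H^1(\mathbb R^2;\mathbb C^3)$ has norm $\|\psi\|=1$, the $\Sigma_i$ are the spin-1 matrices, and $\gamma>0$. The densities $\rho=|\psi|^2$ and $\mathbf F=\psi^\dagger\boldsymbol\Sigma\psi$ satisfy $|\mathbf F|\le\rho$.

A soliton $e^{-i\mu t}\psi(x-vt,y)$ is a critical point of $E-v\langle p_x\rangle$ at fixed norm. We call a minimizer a *ground state at velocity* $v\ge0$. It is the state sought by imaginary-time propagation in the moving frame. Put

$$
K=\gamma+v,\qquad \kappa=v/K,\qquad \eta=1-\kappa .
$$

Equivalently, we minimize $\mathcal E=Q+I$, where $Q[\psi]=\langle\psi,(2H_0-2vp_x+K^2)\psi\rangle$. The symbol of $Q$ is

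$$
\kappa|\mathbf k-K\hat{\mathbf x}|^2+\eta(|\mathbf k|-K)^2+2\gamma|\mathbf k|(1+\hat{\mathbf k}\cdot\boldsymbol\Sigma)\ \ge0. \tag{1}
$$

Its lowest eigenvalue at $\mathbf k=K\hat{\mathbf x}+\mathbf q$ is $q_x^2+\kappa q_y^2+O(q^3)$. Thus $\mathcal E=0$ is the lowest energy of a dispersed cloud.

### B. Critical velocity

Let $R$ be the positive radial solution of $\nabla^2R-R+R^3=0$, and let $g_*=\|R\|^2/2\approx5.85$. The sharp Gagliardo–Nirenberg inequality is [10]

$$
g_*\|f\|_4^4\le\|f\|^2\|\nabla f\|^2 . \tag{2}
$$

Equality holds only for multiples of translates and dilates of $R$.

**Theorem 1.** Let $c_1\le0$ and $0<g<g_*$, where $g=-(c_0+c_1)$. Define

$$
v_c=\frac{\gamma g^2}{g_*^2-g^2}. \tag{3}
$$

(a) For $0\le v<v_c$, ground states exist and form an orbitally stable set.

(b) For $v\ge v_c$, every state has $\mathcal E>0=\inf\mathcal E$, so there is no ground state.

(c) As $v\uparrow v_c$, ground states satisfy $\delta^2:=Q[\psi]\to0$. Up to translations and phases, $\delta^{-1}e^{-iKx/\delta}\psi(\mathbf r/\delta)$ converges in $H^1$ to a normalized dilate of $\chi R(x,g_*y/g)$, where $\Sigma_x\chi=-\chi$.

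The key estimate is the following.

**Theorem 2.** For all $\gamma,v>0$ and all nonzero $\psi\in H^1(\mathbb R^2;\mathbb C^3)$,

$$
g_*\sqrt\kappa\int\rho^2\,d\mathbf r<\|\psi\|^2Q[\psi]. \tag{4}
$$

The constant cannot be increased.

## III. Analytical procedure

Measure momenta in units of $K$, and write $\mathbf k=r(C,S)$ with $C=\cos\theta$ and $S=\sin\theta$. After a spin rotation by $\pi$ about $z$, the symbol (1) becomes

$$
r^2+1-2r\,[\kappa C+\eta(C\Sigma_x+S\Sigma_y)] .
$$

For a scalar weight $W(\mathbf k)$, write $W[f]=\int W|\hat f|^2d\mathbf k$, with the unitary Fourier transform. Call a bounded function $U(\theta)$ *admissible* if $W=r^2-2rU+1$ satisfies

$$
g_*\sqrt\kappa\,\|f\|_4^4<\|f\|^2W[f]\qquad\text{for all nonzero }f\in H^1 .
$$

Suppose that there is a fixed orthonormal spin basis $e_m$ with

$$
C\Sigma_x+S\Sigma_y\le\sum_mP_m(\theta)\,e_me_m^\dagger ,\qquad U_m=\kappa C+\eta P_m\ \text{ admissible}. \tag{5}
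$$

Then $Q[\psi]\ge\sum W_m[f_m]$, where $f_m=e_m^\dagger\psi$. Since $\|\rho\|\le\sum\|f_m\|_4^2$, the Cauchy–Schwarz inequality gives (4). We use two tests for admissibility.

**Lemma 1.** For $0<\kappa<1$, $U$ is admissible if

$$
\int(\varepsilon-W)_+\,d\mathbf k\le\frac{\pi\varepsilon^2}{2\sqrt\kappa}\qquad\text{for all }\varepsilon>0. \tag{6}
$$

*Proof.* Let $A$ be a set and $A^*$ the centered disk of equal area. Taking $\varepsilon=\sqrt\kappa|A|/\pi$ gives

$$
\int_AW\ge\varepsilon|A|-\int(\varepsilon-W)_+\ge\sqrt\kappa\int_{A^*}|\mathbf k|^2 .
$$

Define $f^\sharp$ by letting its Fourier transform be the symmetric decreasing rearrangement of $|\hat f|$. Integration over the level sets of $|\hat f|^2$ gives $W[f]\ge\sqrt\kappa\|\nabla f^\sharp\|^2$. Also $\|f^\sharp\|=\|f\|$ and $\|f^\sharp\|_4\ge\|f\|_4$ [8]. Now apply (2).

Equality would make $f^\sharp$ a Townes profile, whose Fourier transform is analytic. The level sets would then have unbounded area. But (6) is strict for large $\varepsilon$, because $W=r^2+O(r)$ and $\kappa<1$. ∎

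**Lemma 2.** Suppose that every subset $A$ of the circle satisfies

$$
\int_AU\,d\theta\le\int_{-\tau}^{\tau}\cos(\sqrt\kappa\,\sigma)\,d\sigma \tag{7}
$$

for some $0\le\tau\le|A|/2$. Then (6) holds for $\varepsilon\le1$. If one can always take $\tau=|A|/2$, then (6) holds for all $\varepsilon$.

*Proof.* With $A=\{U>u\}$ we obtain

$$
\int(U-u)_+d\theta\le\kappa^{-1/2}\int(C-u)_+d\theta .
$$

This holds for $u\ge0$ in the first case and for all $u$ in the second. Set $u=(r^2+1-\varepsilon)/2r$ and integrate against $2r^2dr$. The right side becomes $\kappa^{-1/2}\int(\varepsilon-|\mathbf k-\hat{\mathbf x}|^2)_+d\mathbf k$, which is the bound in (6). ∎

The lowest-band choice $P_m=1$ fails this test, since $\eta+\kappa\cos\theta$ exceeds $\cos\sqrt\kappa\theta$ at order $\theta^4$. The constructions below recover the loss from the rotation of the spin with $\theta$. All decimals in the proofs come from the displayed elementary expressions.

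## IV. Analytical results

### A. Sharp inequality for $v\ge\gamma$

Here $\frac12\le\kappa<1$. Regard a spin-1 vector as a symmetric element of $\mathbb C^2\otimes\mathbb C^2$. On such vectors, $\Sigma_i$ and the Pauli matrix $\sigma_i\otimes1$ have the same expectation value. It therefore suffices to prove (5) for Pauli matrices.

In the eigenbasis of $\sigma_y$, take $P_\pm(\theta)=P(\pm\theta)$ with

$$
P=S+|C|\,\frac{2-S}{2+S}.
$$

The difference of the two sides of (5) has nonnegative diagonal and zero determinant, so it is positive semidefinite. It remains to prove (6) for $U=\kappa C+\eta P$.

*Levels $\varepsilon\le1$.* Write $U=(\kappa-\eta)C+\eta G$, where $G=C+P$. We claim that

$$
\Lambda(\lambda):=\int(G-\lambda)_+d\theta\le\tfrac23(4-2\lambda)^{3/2},\qquad 0\le\lambda\le2. \tag{8}
$$

For $C<0$ we have $G=S+2CS/(2+S)\le1$. For $C\ge0$, put $z=\cot(\theta/2)$, so that $|z|\ge1$ and

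$$
\frac2{2-G}=z^2+z+\frac{1-z}{z^2+2}.
$$

The last term is at most $0$ for $z\ge1$, and at most $2/3$ for $z\le-1$. Let $Y=4/\tau^2\ge2$. Then $G>2-\tau^2/2$ requires $z>z_1$ or $z<-z_2$, where

$$
z_1=\sqrt{Y+1/4}-\tfrac12,\qquad z_2=\sqrt{Y-5/12}+\tfrac12 .
$$

If $d\in(0,1)$ is the difference of the two square roots, then $z_1z_2-1=Y-\frac43+\frac12d(1-d)$. Also $z_1+z_2\le2\sqrt Y$. Hence

$$
\cot(\operatorname{arccot}z_1+\operatorname{arccot}z_2)\ge\frac1\tau-\frac\tau3\ge\cot\tau .
$$

The level set thus has length at most $2\tau$. Integration proves (8) for $\lambda\ge1$.

For the remaining values, note that $G$ increases on $[-\pi/2,0]$ and decreases on $[0,\pi]$. On $[\pi,3\pi/2]$ it is below $1/2$, and nonnegative exactly where $|S|\le4/5$. Its primitives are $-C+4\ln(2+S)$ for $C>0$ and $-C+2S-4\ln(2+S)$ for $C<0$. They give:

| $\lambda$ | arc where $G\ge\lambda$ | $\Lambda(\lambda)$ | right side of (8) |
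|---|---|---|---|
| $1$ | $[-1.009,\ \pi/2]$ | $<1.78$ | $>1.88$ |
| $1/2$ | $[-1.178,\ 2.166]$ | $<3.27$ | $>3.46$ |
| $0$ | $[-1.318,\ 4.069]$ | $<5.19$ | $>5.33$ |

The convex function $\Lambda$ lies below its chords. The right side of (8) has second derivative at most $\sqrt2$ on $[0,1]$, so it lies within $\sqrt2/32<0.05$ of its two chords. This proves (8).

Given $A$, set $\tau=\min(|A|/2,2)$ and $\lambda=2-\tau^2/2$. Then $\int_AC\le2\sin\tau$, and (8) gives $\int_AG\le4\tau-\tau^3/3$. For $|\sigma|\le2$,

$$
\cos\sqrt\kappa\sigma\ge\cos\sigma+\tfrac\eta2\sigma\sin\sigma\ge(\kappa-\eta)\cos\sigma+\eta(2-\sigma^2/2).
$$

The first inequality is convexity in $\kappa$. The second follows by integrating $1-\cos\sigma\ge\frac\sigma2\sin\sigma$ twice. Since $\kappa\ge\eta$, these bounds give (7), and Lemma 2 applies.

*Levels $\varepsilon=1+m\ge1$.* It suffices to show that the area $\mathcal A$ of $\{W<\varepsilon\}$ is at most $\pi\varepsilon/\sqrt\kappa$, because $\mathcal A$ is the derivative of the left side of (6). Let brackets denote angular averages, and let $\mu_n=\langle U^n\rangle$. The boundary is $r=U+\sqrt{U^2+m}$, so

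$$
\mathcal A/\pi=m+2\mu_2+2\langle\phi(U)\rangle,\qquad\phi(u)=u\sqrt{u^2+m}.
$$

The function $\phi$ is odd and satisfies $\phi'^2\le4u^2+m$. Moreover $U(\theta)+U(\theta+\pi)\ge0$. Apply Cauchy–Schwarz to $\int_{-U(\theta+\pi)}^{U(\theta)}\phi'$, and then to the angular average. This gives

$$
\langle\phi(U)\rangle\le\mu_1\sqrt{m+M},\qquad M=\frac{4\mu_3}{3\mu_1}.
$$

Put $j=\sqrt\kappa$ and $\Delta=1/j-1$. Since $2\mu_1\sqrt{m+M}\le\Delta(m+M)+\mu_1^2/\Delta$, we need only

$$
1/j-2\mu_2-\Delta M-\mu_1^2/\Delta\ge0. \tag{9}
$$

Because $P$ depends only on $S$,

$$
\mu_1=\eta\langle P\rangle,\qquad\mu_2=\tfrac12\kappa^2+\eta^2\langle P^2\rangle,\qquad\mu_3=3\kappa^2\eta\langle C^2P\rangle+\eta^3\langle P^3\rangle .
$$

Partial fractions in $2+S$ give

$$
\langle P\rangle=\frac{4\ln3-2}\pi,\qquad\langle C^2P\rangle=\frac{44-36\ln3}{3\pi},
$$

$$
\langle P^2\rangle=\frac{56}{\sqrt3}-31+\frac{16(1-\ln3)}\pi,\qquad\langle P^3\rangle=276-160\sqrt3+\frac{274-244\ln3}\pi .
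$$

Thus $\langle P\rangle^2<0.581$, $\langle P^2\rangle<0.83$ and $M<2.48\kappa^2+1.334\eta^2$. The left side of (9), divided by $\Delta$, therefore exceeds

$$
-0.334-0.66j+1.427j^2+1.498j^3-1.735j^4 .
$$

This polynomial is concave on $[1/\sqrt2,1]$, and its endpoint values exceed $0.008$ and $0.19$. This proves (9), and hence (4) for $v\ge\gamma$.

### B. Sharp inequality for $v\le\gamma$

Here $0<\kappa\le\frac12$. Let $|1\rangle,|0\rangle,|{-1}\rangle$ be the eigenvectors of $\Sigma_x$, with phases such that the nonzero entries of $\Sigma_y$ equal $1/\sqrt2$. Use the basis $e_\pm=(|1\rangle\pm|0\rangle)/\sqrt2$ and $e_3=|{-1}\rangle$. Define

$$
X=\sin^2\frac\theta2,\qquad\beta=\frac1{1+\eta},\qquad\nu_\pm=\frac X2\mp\frac{\beta S}{\sqrt2},\qquad V_\pm=\frac{2X}{1-\eta\nu_\pm},
$$

and take

$$
U_\pm=1-\kappa V_\pm,\qquad U_3=\eta+\kappa^2C .
$$

Equation (11) below shows that $1-\eta\nu_\pm>0$.

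*The matrix inequality.* Put $n=\nu_+\nu_-=X^2/4-2\beta^2X(1-X)$ and $d=1-\eta X+\eta^2n>0$. In the eigenbasis of $\Sigma_x$, the difference of the two sides of (5) is

$$
\begin{pmatrix}\bar P-C&D-S/\sqrt2&0\\ D-S/\sqrt2&\bar P&-S/\sqrt2\\0&-S/\sqrt2&N_0\end{pmatrix},
$$

where

$$
\bar P=1-\frac{\kappa X(X-2\eta n)}d,\qquad D=\frac{\sqrt2\kappa\beta XS}d,\qquad N_0=1+\eta C .
$$

We have $N_0>0$ and $\bar P-C=2XB/d$, with

$$
B=(1-X/2)(1-\eta X/2)-2\eta\beta^2X(1-X)\ge\tfrac14-\tfrac18 .
$$

For $\theta\neq0$ the matrix is therefore positive semidefinite if its determinant is nonnegative. The case $\theta=0$ follows by continuity. The determinant equals $2\kappa X^2\Xi/d$, where

$$
\Xi=N_0\left[4\beta(1-X)-(1+X)\left(\tfrac12-\eta n/X\right)+2\kappa n\right]-CB .
$$

With $\xi=3X-2\le1$, expansion gives

$$
\begin{aligned}4\Xi={}&2\kappa^2(1-X)^2+\eta^2\xi^2+\tfrac19\kappa\eta(2-3\xi+12\xi^2-2\xi^3)\\&-4(2\beta-1)(1-X)\left[(\beta+\tfrac12)N_1-2N_0\right].\end{aligned}\tag{10}
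$$

Here $N_1=\eta(1+\eta)+(2-3\eta^2)X-2\kappa\eta X^2$. It is concave in $X$ and positive at $X=0,1$, hence positive. Since $\beta\le2/3$, the square bracket in (10) is at most $L_0+L_1\xi$, where

$$
L_0=\tfrac29-\tfrac23\kappa+\tfrac7{54}\kappa\eta\ge-0.079,\qquad L_1=\tfrac79+\tfrac8{27}\eta-\tfrac7{54}\eta^2\in[0.893,0.945].
$$

The cubic in (10) is at least $2-3\xi+10\xi^2>0$. So $\Xi\ge0$ when $L_0+L_1\xi\le0$. Otherwise, $2\beta-1\le2\kappa/3$ gives $4\Xi/\kappa\ge a_0-a_1\xi+a_2\xi^2$, with

$$
\begin{aligned}a_0&=\tfrac29-\tfrac89L_0\ge\kappa/2,\\ a_1&=\tfrac13+\tfrac19\kappa+\tfrac89(L_1-L_0)\in(0,1.3),\\ a_2&=\eta^2/\kappa+\tfrac29\kappa+\tfrac{10}9\eta+\tfrac89L_1\ge\eta^2/\kappa+1.45 .\end{aligned}
$$

Then $4a_0a_2\ge2(\eta^2+1.45\kappa)>1.84>a_1^2$. Hence $\Xi\ge0$ in this case too.

*The components $\pm$.* These are mirror images, so consider $V=V_+$. With $z=\cot(\theta/2)$,

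$$
\frac2V=(z+\alpha)^2+w^2,\qquad\alpha=\frac{\eta\beta}{\sqrt2},\qquad w^2=1-\frac\eta2-\alpha^2>0. \tag{11}
$$

Note that $1/9\le\alpha^2/\eta\le1/8$.

The arc $|z+\alpha|>Z$ has length $2\tau$ when $Z=\cot\tau+\sqrt{\csc^2\tau+\alpha^2}$. Let $V^*(\tau)$ be the value of $V$ at its ends, and let $T(\tau)=(1-\cos\sqrt\kappa\tau)/\kappa$. Substitution gives

$$
\frac2T-\frac2{V^*}=\eta J(\tau),\qquad J=\frac12-h-\frac{\alpha^2}\eta b,\qquad b=\frac{2\cos\tau}{1+\sqrt{1+\alpha^2\sin^2\tau}},
$$

where

$$
h=\frac{\csc^2(\tau/2)-\kappa\csc^2(\sqrt\kappa\tau/2)}\eta=\frac13+\frac{1+\kappa}{60}\tau^2+\frac{1+\kappa+\kappa^2}{1512}\tau^4+\cdots .
$$

All coefficients of this series are positive and nondecreasing in $\kappa$. At $\kappa=\frac12$ one has $h(2.25)<0.497$. We treat three ranges of $\tau$.

- On $[0,\pi/2]$, we have $h\le\frac13+0.033\tau^2$ and $0\le b\le\cos\tau\le1-0.4\tau^2$. So $J>0$.
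- On $[\pi/2,2.25]$, we have $h<\frac12$ and $b\le0$. So $J>0$.
- On $[2.25,\pi]$, we have $h'\ge\tau/30+\tau^3/378>0.105$, while $(\alpha^2/\eta)|b'|\le\frac18(1+\alpha^2/2)\sin\tau<0.104$. So $J$ decreases.

Thus $V^*-T$ changes sign at most once, from positive to negative.

Next we compare means. Integrating with $d\theta=2\,|dz|/(1+z^2)$, and using $w^2\le1-11\eta/18\le25/36$, we find

$$
\langle V\rangle=\frac1w\left[1-\frac\eta{4(1+w)}\right]^{-1}\ge\left(1-\frac{11\eta}{18}\right)^{-1/2}\left(1-\frac{3\eta}{22}\right)^{-1}\ge1.287+0.75(\eta-\tfrac12).
$$

The last step uses the tangent at $\eta=\frac12$ to a convex function. The mean of $T$ on $[0,\pi]$ is convex in $\kappa$, so its chord gives

$$
\frac1\kappa\left(1-\frac{\sin\pi\sqrt\kappa}{\pi\sqrt\kappa}\right)\le1.284+0.723(\eta-\tfrac12).
$$

Hence $\int_0^\pi(V^*-T)\ge0$. Because there is at most one sign change, $\int_0^\tau(V^*-T)\ge0$ for every $\tau$. Every set of length $2\tau$ has $\int_AV\ge2\int_0^\tau V^*$, so (7) holds with $\tau=|A|/2$. By Lemmas 1 and 2, $U_\pm$ are admissible.

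*The third component.* Define

$$
\Gamma(W)=\inf_f\frac{\|f\|^2W[f]}{g_*\|f\|_4^4}.
$$

It is superadditive and positively homogeneous in $W$. It is unchanged by translations and by $W(\mathbf k)\to L^2W(\mathbf k/L)$, and $\Gamma(r^2)=1$. We first prove that

$$
\Gamma(r^2-2ur+1)\ge\sqrt{5(1-u^2)/9},\qquad0\le u<1. \tag{12}
$$

Beckner's sharp Hausdorff–Young inequality [11] reads $\|f\|_4^4\le\frac4{27\pi^2}\|\hat f\|_{4/3}^4$. For $\|f\|=1$ and $s=W[f]$, Hölder's inequality then gives

$$
\|f\|_4^4\le\frac{16s^2}{27\pi^2}\int\frac{d\mathbf k}{(W+s)^2}.
$$

Put $p=(1+s)^{-1/2}$ and $\zeta=\sqrt{pr}-1/\sqrt{pr}$. Since $dr/r\le d\zeta$,

$$
s\int\frac{d\mathbf k}{(W+s)^2}\le\frac{\pi^2(1-p^2)}{(2-2pu)^{3/2}}\le\frac{2\pi^2}{3\sqrt{3(1-u^2)}} .
$$

The second step uses $2-2pu\ge(1-p^2)+(1-u^2)$ and maximizes over $1-p^2$. The trial function $(1+|\mathbf r|^2)^{-2}$ in (2) gives $g_*\le28\pi/15$. Therefore $\Gamma\ge0.747\sqrt{1-u^2}$, which implies (12).

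Now let $j=\sqrt\kappa$ and $\omega=3j^3/2$, and split

$$
W_3=\omega|\mathbf k-\kappa^2\hat{\mathbf x}/\omega|^2+\left[(1-\omega)r^2-2\eta r+1-\tfrac23j^5\right].
$$

Since $(1-\frac23j^5)^{-1}\le1+j^5$ and $j\eta^2\le0.3$,

$$
1-\omega-\frac{\eta^2}{1-2j^5/3}\ge j^2(2-1.5j-1.3j^2)>0 .
$$

Applying (12) to the square bracket, after rescaling, gives

$$
\Gamma(W_3)\ge\omega+\tfrac j3\sqrt{5(1-1.5j^3)(2-1.5j-1.3j^2)} .
$$

This exceeds $j$, because

$$
\begin{aligned}&5(1-1.5j^3)(2-1.5j-1.3j^2)-9(1-1.5j^2)^2\\&\qquad=(1-3.75j+2.8j^2)^2+j^2(0.8375+6j-16.84j^2+9.75j^3)>0 .\end{aligned}
$$

Indeed, on $[0,1/\sqrt2]$ the last cubic first increases and then decreases, and both endpoint values exceed $0.1$. So $U_3$ is admissible. This proves (4) for every $v>0$. Its sharpness is shown next.

### C. Existence and stability of solitons

Let $\chi(\mathbf k)$ be a unit eigenvector of $\hat{\mathbf k}\cdot\boldsymbol\Sigma$ with eigenvalue $-1$, continuous near $K\hat{\mathbf x}$. For normalized $f\in H^1$, consider

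$$
\hat\psi_\delta(\mathbf k)=\delta^{-1}\chi(\mathbf k)\,\hat f\big((\mathbf k-K\hat{\mathbf x})/\delta\big). \tag{13}
$$

As $\delta\to0$ this state becomes fully polarized. By (1) and dominated convergence,

$$
\delta^{-2}Q\to\|\partial_xf\|^2+\kappa\|\partial_yf\|^2,\qquad\delta^{-2}\|\psi_\delta\|_4^4\to\|f\|_4^4,\qquad\delta^{-2}I\to-g\|f\|_4^4 .
$$

Rescaling $y$ in (2) shows that the ratio of the first two limits has infimum $g_*\sqrt\kappa$. This includes $\kappa=0$, and it completes Theorem 2.

The same states show that $e=\inf\mathcal E\le0$ always, and that $e<0$ if $g>g_*\sqrt\kappa$. The latter condition is exactly $v<v_c$. For $v\ge v_c$, Theorem 2 and $I\ge-g\int\rho^2$ give $\mathcal E>0$. This proves part (b).

For $v<v_c$ we use the standard concentration-compactness argument [12], as was done at rest in Ref. [6]. By (2), applied to $|\psi|$,

$$
\mathcal E\ge(1-g/g_*)\|\nabla\psi\|^2-2K\|\nabla\psi\|. \tag{14}
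$$

A minimizing sequence $\psi_n$ is therefore bounded in $H^1$. It cannot tend to zero in $L^4$, since $e<0$. After translations, a subsequence converges weakly and almost everywhere to some $\psi$ with $a=\|\psi\|^2\in(0,1]$. The Brezis–Lieb lemma [12] gives

$$
\mathcal E[\psi_n]=\mathcal E[\psi]+\mathcal E[\psi_n-\psi]+o(1).
$$

Since $Q\ge0$, any $\varphi$ with $\|\varphi\|\le1$ satisfies $\mathcal E[\varphi]\ge\|\varphi\|^4e$. Hence $e\ge[a^2+(1-a)^2]e$, which forces $a=1$. The convergence is then strong in $L^2$ and $L^4$, so $\psi$ is a minimizer. Convergence of $Q$ makes it strong in $H^1$.

The norm, energy and momentum are conserved, so (14) bounds solutions in $H^1$. The linear flow is unitary on $H^2$, and the Brezis–Gallouët argument [13] then gives global solutions for $H^2$ data.

Suppose that such solutions started arbitrarily close to the set of ground states and later left a fixed $H^1$ neighborhood of it. At the exit times they would form, after normalization, a minimizing sequence that stays away from this set. This contradicts the compactness just proved. This is the Cazenave–Lions argument [14], and it proves part (a).

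### D. Solitons near the critical velocity

Let $v_n\uparrow v_c$, with ground states $\psi_n$ and $\delta_n^2=Q[\psi_n]$. By (14), the $\delta_n$ are bounded. Rescale $\psi_n$ to $\varphi_n$ as in part (c), and let $q_n$ be the correspondingly rescaled form $\delta_n^{-2}Q$.

Then $q_n[\varphi_n]=1$. Theorem 2 and $\mathcal E<0$ give $g\|\varphi_n\|_4^4\to1$. By (1), $q_n[\varphi]\ge\kappa_n\|\nabla\varphi\|^2$. After translations and passage to a subsequence, we thus have $\varphi_n\rightharpoonup\varphi\ne0$ in $H^1$ and $\delta_n\to\delta_\infty$.

If $\delta_\infty>0$, the forms $q_n$ converge on $H^1$, and we set $\tilde\varphi_n=\varphi$. If $\delta_\infty=0$, the last term of (1) forces $\varphi=\chi f$. We then let $\tilde\varphi_n$ be the rescaled state (13). On this state, $q_n$ acts as a scalar multiplier that is bounded by $|\mathbf q|^2$ and tends to $q_x^2+(g/g_*)^2q_y^2$.

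In both cases $\tilde\varphi_n\to\varphi$ in $H^1$, and

$$
q_n[\tilde\varphi_n]\to\ell>0,\qquad q_n[\varphi_n-\tilde\varphi_n]\to1-\ell .
$$

Put $a=\|\varphi\|^2$. The Brezis–Lieb lemma and Theorem 2, applied to the two pieces, give

$$
1\le a\ell+(1-a)(1-\ell).
$$

Therefore $a=\ell=1$, the convergence is strong in $H^1$, and $g\|\varphi\|_4^4=1$.

For $\delta_\infty>0$ this would give equality in (4), which is impossible. So $\delta_n\to0$, and $f$ attains equality in (2) after $y$ is rescaled. The conditions $a=\ell=1$ fix its amplitude and width. Every sequence thus has a subsequence with the same limit, up to translation and phase. This proves part (c). ∎

## V. Summary

For $c_1\le0$ and $0<g<g_*$, moving ground states exist exactly below the velocity (3). They form a stable set and disappear by continuous spreading.

For $c_0=-4$, $c_1=-0.25$ and $\gamma=0.5$, Ref. [2] reports no localized solution above $v=0.4$. Equation (3) gives $v_c\approx0.559$, so solitons persist well beyond that value. Their limiting width across the motion is $0.73$ times their width along it.

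The proof also covers other spins with spin-independent attraction. Section IV A gives (3) for the two-component model of Ref. [1] when $g_*/\sqrt2\le g<g_*$. For spin $F>1$, embed the spin space as the top multiplet of spin $1\otimes(F-1)$. There $\boldsymbol\Sigma^{(F)}$ and $F\boldsymbol\Sigma^{(1)}$ have the same expectation values, so (3) holds with $\gamma$ replaced by $F\gamma$.

Two questions remain open.

- For polar interactions with $0<c_1<|c_0|<g_*$ and $c_0<0$, the argument gives only bounds. Ground states exist below the value (3) with $g=|c_0|-c_1$, and do not exist at or above the value with $g=|c_0|$.
- Theorem 1 does not exclude excited travelling waves above $v_c$. It shows that any such wave has a higher moving-frame energy than a dispersed cloud.
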